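\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Def}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathbf H}
\newcommand{\bu}{\mathbf u}
\newcommand{\bT}{\mathbf T}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{Uniqueness of tangent flows\\ at self-shrinking surface clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

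\begin{document}
\maketitle

\begin{abstract}
We prove that multiplicity one tangent flows of multiphase Brakke flows are unique when they are modelled on a compact or asymptotically conical self-shrinking cluster. The cluster may have triple edges in any dimension and, in $\R^3$, tetrahedral points. For triple edges, the result also holds for flows mod $3$ in every codimension.
\end{abstract}

\section{\bf Introduction}

A multiphase mean curvature flow moves the interfaces of a partition of Euclidean space with normal velocity equal to their mean curvature. It is the basic model of grain growth. Weak solutions in the sense of Brakke \cite{B} exist for all time \cite{KT,ST2}. In $\R^3$ the interfaces are expected to resemble a soap film, with sheets meeting in threes along edges and edges meeting in fours at tetrahedral points. Further singularities cannot be avoided, because grains shrink and disappear.

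Let $V_t$ be such a flow, with a singularity at $(0,0)$. By the monotonicity formula \cite{H,I}, the rescalings $\lambda^{-1}V_{\lambda^2t}$, $t<0$, converge along subsequences $\lambda\to0$ to self-similar flows, called \emph{tangent flows}. The uniqueness problem asks whether the limit is independent of the subsequence. Without it, one cannot say that a vanishing grain has a limiting shape and orientation.

Much is known when the tangent flow is smooth and has multiplicity one. Uniqueness holds for compact shrinkers \cite{Sc}, for round cylinders \cite{CM}, and for asymptotically conical shrinkers \cite{CS,LZ}. A recent preprint \cite{O} proves it at the first singular time of every closed embedded surface in $\R^3$. Among singular tangent flows, static triple junctions are treated in \cite{SW,ST3}, and static minimal cones and cylinders over them in \cite{FH}. For \emph{shrinking} configurations with junctions, the closest result we know is that of Pluda and Pozzetta \cite{PP} on compact nondegenerate planar networks. We know of none for surfaces, even for the self-shrinking lens of \cite{BHM}.

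We treat shrinking clusters of dimension $n\ge2$ that are asymptotically conical, a term that includes the compact ones. They may have triple edges, which can run out to infinity, and in $\R^3$ they may have tetrahedral points. The flows are multiphase Brakke flows or Brakke flows mod $3$, which we call \emph{admissible}. Precise definitions are in Section \ref{s:prelim}.

\begin{Thm}[Uniqueness at shrinking clusters]\label{main}
Let $\Sigma^n\subset\R^N$ be an asymptotically conical shrinking cluster, and let $(V_t)_{t\in[-1,0)}$ be an admissible Brakke flow. If one tangent flow at $(0,0)$ is $\sqrt{-t}\,\Sigma$ with multiplicity one, then it is the only tangent flow at $(0,0)$. Moreover, the asymptotic cone of $\Sigma$ is the unique tangent cone at $0$ of the measure $\lim_{t\uparrow0}V_t$.

Likewise, if an ancient admissible flow has $\sqrt{-t}\,\Sigma$ as a multiplicity one tangent flow at $-\infty$, then it has no other tangent flow at $-\infty$.
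\end{Thm}

No integrability or stability is assumed, and the flow may have other singularities before time $0$. We do not treat cylindrical ends or higher multiplicity.

The proof rests on a \L ojasiewicz--Simon inequality for the Gaussian area. Simon \cite{S83} obtained such inequalities on compact manifolds by reducing them to the finite-dimensional inequality of \L ojasiewicz \cite{L}. For conical ends we follow the plan of Chodosh and Schulze \cite{CS}: prove an inequality for entire graphs of linear growth, localize it, and show that the graphical region expands along the flow. As in Lee and Zhao \cite{LZ}, the last step uses local regularity and no barriers.

Junctions cause three difficulties. First, the linearized problem is a system coupled along noncompact edges, so the maximum principle and the interior estimates of \cite{CS} do not apply. We regard a section over $\Sigma$ as a homogeneous section over the spacetime track of $\sqrt{-t}\,\Sigma$. The ends then become a compact parabolic region, and one weighted energy estimate gives the control needed for ordinary Schauder theory.

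Second, the flow is only known to be $C^{1,\alpha}$ near an edge. We therefore prove the inequality for $C^1$ graphs, with the gradient measured in a dual Sobolev norm. This needs a parametrization that preserves the Gaussian weight at infinity.

Third, we have no $\eps$-regularity theorem for the flow near a tetrahedral point. We show instead that most time slices are close to some tetrahedral cone at every small scale. The \L ojasiewicz estimate itself then prevents these cones from rotating, down to a scale that is negligible.

Section \ref{s:prelim} fixes the setting and the parametrization. Section \ref{s:lin} contains the linear theory, and Section \ref{s:loj} the entire and localized inequalities. Theorem \ref{main} is proved in Section \ref{s:uniq}.

\section{\bf Geometric and analytic preliminaries}\label{s:prelim}

\subsection{Shrinking clusters}
Let $\bY$ be the union of three $n$-dimensional half-planes meeting at $120^\circ$ along their common boundary. Let $\bT\subset\R^3$ be the cone over the edges of a regular tetrahedron centered at $0$. Its density $\Theta_\bT$ is less than $2$.

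\begin{Def}\label{cluster}
A closed set $\Sigma\subset\R^N$ is a \emph{shrinking cluster} if there is a finite set $\cV\subset\Sigma$ of \emph{vertices}, empty unless $(n,N)=(2,3)$, with the following properties.
\begin{enumerate}
\item Near each point of $\Sigma\setminus\cV$, the set $\Sigma$ is a smooth $n$-dimensional submanifold, or a union of three such submanifolds that are disjoint apart from a common boundary, along which their unit conormals sum to zero.
\item Every sheet satisfies $\h+y^\perp/2=0$.
\item There is $\kappa\in(0,\frac12)$ such that, for each $p\in\cV$, the sets $r^{-1}(\Sigma-p)$ converge sheet by sheet to a rotated copy $\bT_p$ of $\bT$, on compact subsets of $\R^3\setminus\{0\}$, at the rate $O(r^{2\kappa})$ in every $C^k$ norm.
\end{enumerate}
It is \emph{asymptotically conical} if, in $\R^N\setminus\{0\}$, the family $\sqrt{-t}\,\Sigma$ extends to $t=0$ as a smooth family of sets satisfying (1). The time zero slice is the asymptotic cone $\cC$, which is empty if $\Sigma$ is compact.
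\end{Def}

Condition (3) is the usual $C^{1,2\kappa}$ regularity at a tetrahedral point \cite{T,CES}, combined with Schauder estimates. The last condition is the usual smooth convergence to a cone, since the flow equation turns spatial derivative bounds into time derivative bounds. From now on $\Sigma$ is fixed and asymptotically conical. If $\cV=\emptyset$, all terms below that involve vertices or $\kappa$ are to be omitted.

Let $\Gamma\subset\Sigma\setminus\cV$ be the union of the edges. Cutting $\Sigma\setminus\cV$ along $\Gamma$ gives a manifold with boundary $S$. A point $q\in\Gamma$ corresponds to three points $q_i\in\partial S$. Write $\eta_i$ for the outward conormal at $q_i$ and $\pi_i$ for the projection onto $N_{q_i}S\subset N_q\Gamma$. The map $\sum_i\pi_i$ is invertible on $N_q\Gamma$, with eigenvalues $\frac32$ and possibly $3$. A normal section $u$ over $S$ is \emph{compatible} if at each $q$ there is $z=z(u)\in N_q\Gamma$ with $u(q_i)=\pi_iz$ for $i=1,2,3$. This $z$ is unique.

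Fix a large $R_0$ with $\cV\subset B_{R_0/2}$. Let $\sigma$ be a smooth positive function on $\R^N\setminus\cV$ that equals $|y-p|$ near each vertex $p$ and equals $|y|$ for $|y|\ge R_0$. Then $S$ has bounded geometry at scale $\sigma$. The second fundamental form $A$ is $O(\sigma^{2\kappa-1})$ at the vertices and $O(|y|^{-1})$ at infinity. By the shrinker equation, $y^\perp=O(|y|^{-1})$. The component of $y$ normal to $\Gamma$ is therefore also $O(|y|^{-1})$.

The \emph{extension of degree $k$} of a field $Z$ on $S$ is $\tilde Z(x,t)=(-t)^{k/2}Z(x/\sqrt{-t})$. It lives on the spacetime track of $\sqrt{-t}\,S$. The part of the track with
\[
1\le|x|\le4,\qquad -R_0^{-2}\le t\le0
\]
is a compact smooth manifold with corners $\cK$, and $\tilde Z|_\cK$ determines $Z$ on $\{|y|\ge R_0\}$. We call $Z$ \emph{uniform of order $k$} if $|\nabla^jZ|\le C_j\sigma^{k-j}$ for all $j$ and $\tilde Z$ is smooth on $\cK$. A partition of unity gives two tangent fields:
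\begin{itemize}
\item a field $\xi$, uniform of order $1$, with $\pair{\xi,\eta_i}\le-c\sigma$ on $\partial S$ and $\pair{\xi,y}=0$ for $|y|\ge R_0$;
\item a field $W$ on $\{|y|\ge R_0\}$, uniform of order $-1$, with $\pair{W,y}=1$ and $W=y^\Gamma/|y^\Gamma|^2$ on $\partial S$, where $y^\Gamma$ is the projection of $y$ to $T\Gamma$.
\end{itemize}

\subsection{Brakke flows and local regularity}
We use the same letter for a varifold and its weight measure. An integral Brakke flow is \emph{admissible} if it has bounded area ratios, $V_t(B_r(x))\le\Lambda r^n$, and is of one of the two kinds treated in \cite{ST3}: it has a multiphase cluster structure, or it is a flow of currents mod $3$. If $\Sigma$ has vertices, we allow only the first kind, and we require that sheets of multiplicity one be true interfaces:
\begin{itemize}
\item[(S)] For almost every $t$, there is a finite partition of $\R^3$ into sets of locally finite perimeter whose reduced boundaries lie in the support of $V_t$ and contain almost every point where $V_t$ has multiplicity one.
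\end{itemize}
This holds for classical cluster flows and for the flows constructed in \cite{ST2}. The two structures enter only through Theorem \ref{reg} and (S). Constants may depend on $\Sigma$ and $\Lambda$.

Put $\rho=(4\pi)^{-n/2}e^{-|y|^2/4}$. For a varifold $M$ let
\[
F(M)=\int\rho\,dM,\qquad \varphi=\h+\frac{y^\perp}2,\qquad \|\varphi\|^2=\int|\varphi|^2\rho\,dM .
\]
The rescaled flow is $M_\tau=e^{\tau/2}V_{-e^{-\tau}}$. For $\psi\ge0$ bounded in $C^1$, Brakke's inequality reads
\[
\int\psi\rho\,dM_\tau\Big|_{\tau_1}^{\tau_2}\le\int_{\tau_1}^{\tau_2}\!\!\int\big(-\psi|\varphi|^2+\pair{\nabla\psi,\varphi}\big)\rho\,dM_\tau\,d\tau .
\]
In particular $F(M_\tau)$ is nonincreasing, and its drop over an interval is at least $\int\|\varphi\|^2d\tau$. Testing with $1\pm\psi$, where $|\psi|\le1$, gives
\begin{equation}\label{move}
\bigg|\int\psi\rho\,dM_\tau\Big|_{\tau_1}^{\tau_2}\bigg|\le F(M_{\tau_1})-F(M_{\tau_2})+\int_{\tau_1}^{\tau_2}\!\!\int|\nabla\psi||\varphi|\rho\,dM_\tau\,d\tau .
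\end{equation}
Choose $\psi_j\in C^1_c$ with dense span and $|\psi_j|,|\nabla\psi_j|\le1$, and set $d(M,M')=\sum_j2^{-j}|\int\psi_j\rho\,d(M-M')|$. On measures with area ratios at most $\Lambda$, this distance metrizes weak convergence, and $F$ is continuous. By \eqref{move},
\begin{equation}\label{dmove}
d(M_{\tau_1},M_{\tau_2})\le F(M_{\tau_1})-F(M_{\tau_2})+C\int_{\tau_1}^{\tau_2}\|\varphi\|\,d\tau .
\end{equation}

We say that $M$ is \emph{$\eps$-close} to a cluster $\Sigma'$ in $B_r(x)$ if it agrees there with the multiplicity one image of a map $\Upsilon\colon\Sigma'\cap B_{2r}(x)\to\R^N$ that is continuous, is $C^1$ on each closed sheet, and satisfies $|\Upsilon-\mathrm{id}|\le\eps r$ and $|\nabla(\Upsilon-\mathrm{id})|\le\eps$. We use the end-time regularity theorems of Stuvard and Tonegawa in the following qualitative form. Part (b) is from \cite{ST1}, and the junction case of (a) is from \cite{ST3}.

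\begin{Thm}[\cite{ST1,ST3}]\label{reg}
Given $\eps>0$, there is $\delta>0$ with the following property. Let $V_t$ be an admissible flow in $B_4\times[-16,0]$, and let $\mathbf C$ be an $n$-plane through $0$ or a rotated copy of $\bY$. Assume one of the following, for a fixed metric for weak convergence in $B_4$.
\begin{enumerate}
\item[(a)] $V_t$ is within $\delta$ of $\mathbf C$ for all $t\in[-16,0]$.
\item[(b)] $\mathbf C$ is a plane, $V_t$ is within $\delta$ of $\mathbf C$ for $t\in[-16,-\delta]$, and the spacetime support meets $B_{1/2}\times\{0\}$.
\end{enumerate}
Then $V_t$ is $\eps$-close to $\mathbf C$ in $B_1$ for all $t\in[-1,0)$.
\end{Thm}

Suppose admissible flows converge weakly, uniformly in time, to a smooth flow with triple edges. Applying (a) at small fixed scales shows that they converge in $C^1$, away from the initial time and strictly before the final time. Away from the limit, their supports are eventually empty by the monotonicity formula.

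\subsection{Graphs over a cluster}\label{ss:graph}
A normal graph over $S$ tears the edges apart, so we add a tangential correction, as in \cite{DGK}. Let $c_i(q,s)$, $0\le s\le s_0$, be the flow of $\xi$ starting from $q_i$. For small $s_0$ this is a collar of $\partial S$. For large $|q|$ we have $|c_i(q,s)|=|q|$. Given any normal section $u$, put
\[
z(q,s)=\Big(\sum_j\pi_j\Big)^{-1}\sum_j\pi_ju(c_j(q,s)),\qquad
E_0u=u+\chi(s)\pair{z(q,s),\eta_i}\,\eta_i^\top\quad\text{at }c_i(q,s).
\]
Here $\eta_i^\top$ is the projection of $\eta_i$ to the tangent space at $c_i(q,s)$, and $\chi$ is a cutoff with $\chi(0)=1$ and support in $[0,s_0)$. Outside the collar, $E_0u=u$. If $u$ is compatible, then $E_0u(q_i)=z(u)$ for all three $i$.

Take $R_1>R_0$ and radial cutoffs $\chi_1,\chi_2$ that equal $1$ near infinity, with $\chi_1=0$ on $B_{R_1}$ and $\chi_1=1$ on the support of $\chi_2$. Take cutoffs $\chi_p$ equal to $1$ near the vertices. Define
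\[
Eu=E_0u-\chi_1\pair{E_0u,y}W,\qquad
\Psi(y,U)=(y+U)\Big(1+\chi_2(y)\Big(\frac{|y|}{|y+U|}-1\Big)\Big).
\]
For $\omega=(v_p,\Omega_p)_{p\in\cV}$ with $v_p\in\R^3$ and $\Omega_p\in\mathfrak{so}(3)$, and for compatible $u$, set
\[
\Phi_{\omega,u}(y)=\Psi(y,Eu)+\sum_p\chi_p(y)\big(v_p+(e^{\Omega_p}-I)(y+Eu-p)\big).
\]
We will use the following properties.
\begin{itemize}
\item $\Phi_{\omega,u}$ is continuous across the edges, and $|\Phi_{\omega,u}(y)|=|y|$ for large $|y|$.
\item Near a vertex, it is $y+Eu$ followed by a rigid motion.
\item Since $\pair{Eu,y}=0$ on the support of $\chi_2$, its derivative at $(0,0)$ in the direction $(\omega,u)$ has normal part
\begin{equation}\label{hat}
\hat u=u+\sum_p\chi_p\big(v_p+\Omega_p(y-p)\big)^\perp .
\end{equation}
\item Given a compact subset of the interior of $S$, we can choose $s_0$, $R_1$ and $\chi_p$ so that $\Phi_{\omega,u}=y+u$ near it.
\end{itemize}

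When all $\Omega_p$ vanish, we write $\bu=(v,u)$ and $\Phi_\bu$, and we put
\[
|\bu|_1=|v|+\sup_S\big(|u|/\sigma+|\nabla u|\big),\qquad \Sigma_v=\Phi_{(v,0)}(S),\qquad D(r,R)=B_R\setminus\bigcup_pB_r(p+v_p).
\]
We call $M$ an \emph{$\eps$-graph on $(r,R)$} if it agrees in $D(r,R)$ with $\Phi_\bu(S)$, with multiplicity one, for some $\bu$ of class $C^1$ with $|\bu|_1\le\eps$. We say that $M$ is $\eps$-close to $\Sigma_v$ \emph{at the natural scale} on a set if it is $\eps$-close in $B_{c\sigma(x)}(x)$ for each $x$ in the set. Here $c$ is small and fixed, and $\sigma$ is recentered at the points $p+v_p$.

\begin{Lem}\label{graph}
Let $\eps$ be small and $|v|\le\eps$. If $M$ is $\eps$-close to $\Sigma_v$ at the natural scale on $D(r/4,4R)$, then it is a $C\eps$-graph on $(r,R)$ with this $v$. The values $r=0$ and $R=\infty$ are allowed.
\end{Lem}

\begin{proof}
Extend each sheet of $M$ slightly across its edge. At a collar point $(q,s)$, require $\Phi_\bu(c_i(q,s))$ to lie on the $i$-th extended sheet, for $i=1,2,3$. This is a finite system of equations for the three values $u(c_i(q,s))$. Since $Eu-u$ is tangential, its linearization is close to the identity. The implicit function theorem gives a unique small solution, with $|u|/\sigma+|\nabla u|\le C\eps$. Outside the collar the same applies to a single value of $u$.

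At $s=0$, there is a unique small $z\in N_q\Gamma$ for which the values $\pi_iz$ send $q$ to the edge of $M$, again by the implicit function theorem. These values solve the system. By uniqueness, $u$ is compatible and $\Phi_\bu$ maps edges to edges. Being $C^1$-close to the inclusion, $\Phi_\bu$ parametrizes $M$. Finally, cut off $u$ where $\sigma<r/2$ and where $\sigma>2R$, using a function of $\sigma$. This preserves compatibility and the bound.
\end{proof}

\section{\bf Estimates on weighted spaces}\label{s:lin}

The linearizations of $\varphi$ and of $\sum_i\eta_i$ at $\Sigma$ are
\[
Lu=\Delta u-\tfrac12\nabla_{y^\top}u+\tfrac12u+\sum_{a,b}\pair{u,A_{ab}}A_{ab},\qquad
Bu=\sum_i\big(\nabla_{\eta_i}u+\pair{z(u),\eta_i}A(\eta_i,\eta_i)\big),
\]
where we use the normal connection. They depend only on the normal part of a variation, because reparametrizing $\Sigma$ preserves both equations. The second variation of $F$ is the symmetric form
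\begin{align*}
Q(u,w)={}&\int_S\Big(\pair{\nabla u,\nabla w}-\tfrac12\pair{u,w}-\sum_{a,b}\pair{u,A_{ab}}\pair{w,A_{ab}}\Big)\rho\\
&+\int_\Gamma\sum_i\pair{z(u),\eta_i}\pair{A(\eta_i,\eta_i),z(w)}\rho .
\end{align*}
If $(Lu,Bu)=(f,g)$ and $w$ is compatible with compact support, then
\begin{equation}\label{green}
Q(u,w)=\ell_{f,g}(w):=-\int_S\pair{f,w}\rho+\int_\Gamma\pair{g,z(w)}\rho .
\end{equation}

Let $\cH$ be the space of compatible sections with $\int_S(|\nabla u|^2+|u|^2)\rho<\infty$. With $\sigma_0=\min(\sigma,1)$, let $\cH_\mu$ be the space of compatible sections for which
\[
\|u\|_\mu^2=\int_S\big(|\nabla u|^2+\sigma_0^{-2}|u|^2\big)\sigma_0^{-2\mu}\rho
\]
is finite. Hardy's inequality gives $\cH_\kappa\subset\cH\subset\cH_{-\kappa}$. Smooth compatible sections with compact support in $S$ are dense in all three spaces; for $\cH$ one uses a logarithmic cutoff at the vertices. We write $\|\cdot\|_*$ for the norm dual to $\|\cdot\|_{-\kappa}$. The collar preserves $\sigma$ and $\rho$ up to bounded factors, so $E$ is bounded in the norms $\|\cdot\|_\mu$.

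\begin{Lem}\label{fred}
The form $Q$ is Fredholm on $\cH$. Its kernel $K$ is finite-dimensional, and $Q(u,\cdot)=\ell$ is solvable exactly when $\ell\in\cH^*$ vanishes on $K$. Also, $Q$ is coercive on sections supported in $\{|y|\ge R\}$ when $R$ is large.
\end{Lem}

\begin{proof}
Let $u$ be supported in $\{|y|\ge R_0\}$, and let $\varpi$ be a positive radial weight. Apply the divergence theorem to $|u|^2\varpi\,\xi/\sigma$ and to $|u|^2\rho|y|^2W$. Since $\xi$ annihilates $\varpi$ and $W$ is tangent to $\partial S$, we get
\begin{equation}\label{trace}
\int_{\partial S}|u|^2\varpi\le C\int_S\big(|u||\nabla u|+|u|^2\big)\varpi,\qquad
\int_S|y|^2|u|^2\rho\le C\int_S\big(|\nabla u|^2+|u|^2\big)\rho .
\end{equation}
The second estimate is a version of Ecker's inequality \cite{E}. These estimates and $|A|\le C/|y|$ give the coercivity. Together with the Rellich and trace theorems on $S\cap B_R$, and the bound $|A|\le C\sigma^{2\kappa-1}$ at the vertices, they show that $Q$ is a compact perturbation of the inner product of $\cH$.
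\end{proof}

Fix $\alpha\in(0,1)$. Let $C^{k,\alpha}_\mu$ be the H\"older space on $S\cap B_{2R_0}$, or on $\Gamma\cap B_{2R_0}$, whose norm is the $C^{k,\alpha}$ norm of $\sigma^{-\mu}u$ at scale $\sigma$. Define two Banach spaces as follows.
\begin{itemize}
\item $\cX$ consists of the compatible $u\in C^{2,\alpha}_{1+\kappa}$ whose extension of degree $1$ lies in the parabolic space $C^{2+\alpha,1+\alpha/2}(\cK)$.
\item $\cY$ consists of the pairs $(f,g)\in C^{0,\alpha}_{\kappa-1}\times C^{1,\alpha}_\kappa$ of sections of $NS$ and $N\Gamma$ whose extensions, of degrees $-1$ and $0$, lie in $C^{\alpha,\alpha/2}$ on $\cK$ and in $C^{1+\alpha,(1+\alpha)/2}$ on its edges, respectively.
\end{itemize}
Then $|(0,u)|_1\le C\|u\|_\cX$, and $\ell_{f,g}\in\cH_{-\kappa}^*$ for $(f,g)\in\cY$.

\begin{Pro}[Regularity on the ends]\label{ends}
Let $u\in\cH$ solve $Q(u,\cdot)=\ell_{f,g}$ with $(f,g)\in\cY$. Then $u\in C^{2,\alpha}_{\rm loc}(S)$ and $\tilde u\in C^{2+\alpha,1+\alpha/2}(\cK)$.
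\end{Pro}

\begin{proof}
Near an edge, use Fermi coordinates on the three sheets. Choose orthonormal normal frames in which the space $Z_0=\{(\pi_1z,\pi_2z,\pi_3z)\}$ of compatible values is constant. The three metrics agree along the edge, and $\sum_i\nabla_{\eta_i}u$ determines exactly the $Z_0$-component of the conormal derivative. With frozen coefficients, the system thus splits into scalar Dirichlet problems on $Z_0^\perp$ and scalar Neumann problems on $Z_0$. Hence the local elliptic and parabolic Schauder estimates apply \cite{So}. In particular, $u\in C^{2,\alpha}_{\rm loc}(S)$.

Let $\varpi=|y|^{-n-4}$. We claim that
\begin{equation}\label{poly}
\int_{S\cap\{|y|\ge R_0\}}|u|^2\varpi<\infty .
\end{equation}
Fix a large $R$, and cut off $u$ to obtain $u'$ supported in $\{|y|\ge R\}$. It solves a problem of the same type with bounded data $(f',g')$. Let $u_j$ solve that problem among sections supported in $\{R\le|y|\le j\}$. By coercivity, $u_j$ exists and converges to $u'$ in $\cH$.

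Test the equation for $u_j$ with $e^\psi u_j$, where $\psi=\log(\varpi/\rho)$. Up to a constant, $\psi=|y|^2/4-(n+4)\log|y|$, so
\[
\varpi^{-1}\operatorname{div}(\varpi\nabla\psi)=\frac n2-\frac{n+4}2+O(|y|^{-2}),\qquad \partial_{\eta_i}\psi=O(|y|^{-1}).
\]
Integrating the term $\frac12\pair{\nabla|u_j|^2,\nabla\psi}\varpi$ by parts gives
\[
Q(u_j,e^\psi u_j)\ge\int_S\Big(|\nabla u_j|^2+\big(\tfrac12-CR^{-2}\big)|u_j|^2\Big)\varpi-\frac CR\int_{\partial S}|u_j|^2\varpi .
\]
Let $I_j=\int_S(|\nabla u_j|^2+|u_j|^2)\varpi$. By \eqref{trace}, the right side is at least $I_j/4$. Since $\varpi$ is integrable on the ends of $S$ and of $\Gamma$, we also have $|\ell_{f',g'}(e^\psi u_j)|\le CI_j^{1/2}$. So $I_j$ is bounded, and \eqref{poly} follows.

For $t<0$, the extension $\tilde u$ is a classical solution of
\[
\Delta\tilde u+\sum_{a,b}\pair{\tilde u,A_{ab}}A_{ab}-D_t\tilde u=\tilde f,\qquad B\tilde u=\tilde g,
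\]
where $D_t$ is the normal time derivative on the track. The coefficients are smooth up to $t=0$. By a change of variables, \eqref{poly} says that $\tilde u$ is square integrable on a neighborhood of $\cK$ in the track. Apply the local Schauder estimates, with the $L^2$ norm on the right, in backward cylinders of fixed size with top time $t_1<0$. The constants do not depend on $t_1$, so we may let $t_1\uparrow0$.
\end{proof}

At a vertex we need the homogeneous Jacobi fields of $\bT$. Their integrability is known; see \cite{CES}. We include the short computation.

\begin{Lem}\label{spec}
Let $r^\gamma u(\theta)$, with $0\le\gamma\le\frac32$, be a nonzero compatible harmonic section over $\bT$ with $\sum_i\nabla_{\eta_i}u=0$. Then either $\gamma=0$ and it is the normal part of a translation, or $\gamma=1$ and it is the normal part of an infinitesimal rotation.
\end{Lem}

\begin{proof}
The link is the complete graph on four nodes, with arcs of length $l=\arccos(-\frac13)$. Measure $u$ along the left normal of each oriented arc, so that $u$ becomes a $1$-form on the graph. Compatibility says that its outgoing values sum to zero at each node. The conormal condition says that $h=u'$ is a continuous function.

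If $\gamma=0$, integration by parts gives $u'=0$. So $u$ lies in the three-dimensional cycle space. If $0<\gamma<\pi/l$, then $h''=-\gamma^2h$, and the outgoing derivatives of $h$ sum to zero at each node. Thus $h$ is determined by its values $h_i$ at the nodes, and
\[
\sum_{j\ne i}h_j=3\cos(\gamma l)\,h_i .
\]
This forces $\cos(\gamma l)=-\frac13$, so $\gamma=1$, with multiplicity three. Translations and rotations each give a three-dimensional space of solutions, and $\pi/l>\frac32$.
\end{proof}

\begin{Pro}[Regularity at the vertices]\label{vert}
Let $u\in\cH$ solve $Q(u,\cdot)=\ell$ with $\ell\in\cH_{-\kappa}^*$.
\begin{enumerate}
\item We have $u=u'+\sum_p\chi_pv_p^\perp$, where $|v|+\|u'\|_\kappa\le C(\|\ell\|_*+\|u\|_\cH)$.
\item If $\ell=\ell_{f,g}$ with $(f,g)\in\cY$, then $u=u''+\sum_p\chi_p(v_p+\Omega_p(y-p))^\perp$ with $u''\in C^{2,\alpha}_{1+\kappa}$.
\end{enumerate}
Both decompositions are unique.
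\end{Pro}

\begin{proof}
With $s=\log r$, the model problem on $\bT$ is $\partial_s^2+\partial_\theta^2$ on the product of $\R$ and the link. Here $-\partial_\theta^2$ is self-adjoint with eigenvalues $\gamma_j^2$. We use the standard theory of conical points \cite{KMR,MP}, which in this case follows by expanding in eigenfunctions and applying local Schauder estimates. If $\mu\ne\pm\gamma_j$, the model problem is invertible in the spaces with weight $r^\mu$, both from $H^1$ to $H^{-1}$ and in the H\"older scale. Solutions for two different weights differ by separated solutions whose exponents lie between the weights, with coefficients bounded by the data.

By Definition \ref{cluster}(3), near $p$ our problem differs from the model by terms of relative size $O(r^{2\kappa})$. Localize $u$ near $p$ and move these terms to the right side. Since $u\in\cH_{-\kappa}$, the new right side is bounded in $\cH_{-\kappa}^*$, which is the $H^{-1}$ space of weight $r^\kappa$. By Lemma \ref{spec}, the only exponent between $-\kappa$ and $\kappa$ is $0$. Hence $u$ is the sum of an element of $\cH_\kappa$, a translation field, and $\log r$ times a translation field. The last term vanishes because $u$ has finite energy. The translation fields on $\bT_p$ and on $\Sigma$ differ by $O(r^{2\kappa})$, which lies in $\cH_\kappa$. This proves (1).

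For (2), note that $L(v_p^\perp)=\frac12v_p^\perp$ and $B(v_p^\perp)=0$. So $u'$ solves a problem with data in $C^{0,\alpha}_{\kappa-1}\times C^{1,\alpha}_\kappa$. Local Schauder estimates give $u'\in C^{2,\alpha}_\kappa$. Repeating the argument above in the H\"older scale raises the weight by up to $2\kappa$ at each step. No exponent is crossed on the way to the weight $1-\kappa$. The last step, to $1+\kappa$, crosses only the exponent $1$ and produces a rotation field. The rotation fields on $\bT_p$ and on $\Sigma$ differ by $O(r^{1+2\kappa})$. Uniqueness follows by comparing orders of vanishing at $p$.
\end{proof}

Lemma \ref{fred} and Propositions \ref{ends} and \ref{vert} combine to give the following.

\begin{Cor}\label{solve}
Let $(f,g)\in\cY$. There are $\omega$ and $u\in\cX$ with $(L\hat u,B\hat u)=(f,g)$ if and only if $\ell_{f,g}$ vanishes on $K$. The map $(\omega,u)\mapsto\hat u$ in \eqref{hat} is injective, and its image contains $K$.
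\end{Cor}

\section{\bf \L ojasiewicz--Simon inequalities}\label{s:loj}

Let $k_1,\dots,k_m$ be a basis of $K$. Choose smooth normal sections $\zeta_a$, compactly supported in the interior of $S$, with $\int\pair{\zeta_a,k_b}\rho=\delta_{ab}$. Put
\[
Pu=\Big(\int_S\pair{u,\zeta_a}\rho\Big)_{a=1}^m .
\]
Since $K$ does not depend on the choices in Section \ref{ss:graph}, we can make them so that $\Phi_{\omega,u}=y+u$ near the supports of the $\zeta_a$. Then $P\hat u=Pu$.

Define $\cF(\bu)=F(\Phi_\bu(S))$ for small $|\bu|_1$. Because $\Phi_\bu$ preserves $|y|$ at infinity,
\begin{equation}\label{integrand}
\cF(\bu)=\int_S I\big(y,v,Eu/\sigma,\nabla Eu\big)\rho,
\end{equation}
where $I$ is analytic and bounded in its last three arguments on a fixed complex neighborhood of $0$, uniformly in $y$. The same holds for $F(\Phi_{\omega,u}(S))$, with $\omega$ in place of $v$.

\begin{Pro}[Finite-dimensional reduction]\label{red}
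For small $b\in\R^m$ there are $\bu_b=(v_b,u_b)$, with $|\bu_b|_1\le C|b|$ and $Pu_b=b$, such that $G(b)=\cF(\bu_b)$ is real analytic and
\begin{equation}\label{crit}
d\cF(\bu_b)(v,u)=\nabla G(b)\cdot Pu\qquad\text{whenever }|(v,u)|_1<\infty .
\end{equation}
\end{Pro}

\begin{proof}
Write $\Phi=\Phi_{\omega,u}$, and let $J$ be its Jacobian multiplied by $\rho(\Phi)/\rho$. Let $\varphi_\Phi$ and $\eta_i^\Phi$ be the corresponding quantities on the image. Define
\[
\cN(\omega,u)=\Big(J\,\mathrm{proj}_{NS}\,\varphi_\Phi,\ \mathrm{proj}_{N\Gamma}\sum_i\eta_i^\Phi\Big).
\]
This is an analytic map into $\cY$ for small $\omega$ and small $u\in\cX$. To see this, note first that on $\cK$ the extension of $\varphi_\Phi$ is $\h(\tilde\Phi)-(\partial_t\tilde\Phi)^\perp$, and $\rho(\Phi)/\rho=1$ near $t=0$. So in charts, $\cN$ is an analytic function of $\widetilde{Eu}$, its first two spatial derivatives and its time derivative, with smooth coefficients. Its second component involves only one spatial derivative. Near a vertex, passing from $y$ to $y+Eu$ changes $\h$ by $O(\sigma^{\kappa-1})$ and $\sum\eta_i$ by $O(\sigma^\kappa)$, in the scaled H\"older norms. A rigid motion preserves these orders, and the term $y^\perp/2$ is bounded. Since H\"older spaces are Banach algebras, $\cN$ extends to a bounded holomorphic map on a complex ball.

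We have $\cN(0)=0$ and $d\cN(0)(\omega,u)=(L\hat u,B\hat u)$. By Corollary \ref{solve}, the map
\[
(\omega,u,\beta)\longmapsto\Big(\cN(\omega,u)-\big(\textstyle\sum_a\beta_a\zeta_a,0\big),\ Pu\Big)
\]
has bijective differential at $0$. Indeed, $\beta$ is determined by the solvability condition, and $Pu$ fixes the remaining element of $K$. The analytic inverse function theorem gives a preimage $(\omega(b),u(b),\beta(b))$ of $(0,b)$ that depends analytically on $b$. Let $\Sigma_b$ be the corresponding cluster. Then $G(b)=F(\Sigma_b)$ is analytic.

The two projections in $\cN$ are injective on the normal spaces of $\Sigma_b$ and of its edges. So the conormals of $\Sigma_b$ sum to zero, and $\varphi=0$ on $\Sigma_b$ away from the supports of the $\zeta_a$. The first variation of $F$ at $\Sigma_b$ therefore has no edge terms, and cutoff arguments show that the vertices and infinity contribute nothing. For a variation whose normal graph function changes by $u$ on the supports of the $\zeta_a$, it equals $-\beta(b)\cdot Pu$. Varying $b$ gives $\nabla G=-\beta$.

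Finally, $\Sigma_b$ is $C|b|$-close to $\Sigma_{v(b)}$ at the natural scale everywhere. By Lemma \ref{graph}, $\Sigma_b=\Phi_{\bu_b}(S)$ with $|\bu_b|_1\le C|b|$. The sections $u_b$ and $u(b)$ agree on the supports of the $\zeta_a$, so $Pu_b=b$ and \eqref{crit} holds.
\end{proof}

Set $\|\bu\|=|v|+\|u\|_\kappa$, which is finite if $|\bu|_1$ is. Let $\mathcal D(\bu)$ be the derivative of $\cF$ with respect to $u$. By \eqref{integrand} and the Cauchy--Schwarz inequality, it extends to an element of $\cH_{-\kappa}^*$.

\begin{Thm}[Entire \L ojasiewicz--Simon inequality]\label{entire}
There are $\eps_0>0$ and $\theta\in(0,1]$ such that, if $|\bu|_1\le\eps_0$ and $b=Pu$, then
\[
\|\bu-\bu_b\|\le C\|\mathcal D(\bu)\|_*,\qquad |\cF(\bu)-F(\Sigma)|\le C\|\mathcal D(\bu)\|_*^{1+\theta}.
\]
\end{Thm}

\begin{proof}
Let $\bu'=\bu-\bu_b=(v',u')$, so that $Pu'=0$. Let $\ell\in\cH_{-\kappa}^*$ be the linearization of $\mathcal D$ at $0$ in the direction $\bu'$. On compactly supported sections, and hence on $\cH$, it equals $Q(\hat u',\cdot)$. Along the segment from $\bu_b$ to $\bu$, the second derivatives of $I$ differ from their values at $0$ by at most $C\eps_0$. Using \eqref{crit}, we get
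\begin{equation}\label{taylor}
\big\|\mathcal D(\bu)-\nabla G(b)\cdot P-\ell\big\|_*\le C\eps_0\|\bu'\| .
\end{equation}
Since $\ell$ vanishes on $K$, evaluating \eqref{taylor} on the $k_a$ bounds $|\nabla G(b)|$. Then \eqref{taylor} bounds $\ell$ as well:
\[
|\nabla G(b)|+\|\ell\|_*\le C\|\mathcal D(\bu)\|_*+C\eps_0\|\bu'\| .
\]
The kernel of $P$ is a complement of $K$, so $\|\hat u'\|_\cH\le C\|\ell\|_*$ by Lemma \ref{fred}. Proposition \ref{vert}(1) now gives $\|\bu'\|\le C\|\ell\|_*$. For small $\eps_0$ we can absorb the error, and so
\[
\|\bu'\|+|\nabla G(b)|\le C\|\mathcal D(\bu)\|_* .
\]
By \eqref{crit}, $d\cF(\bu_b)\bu'=0$. Taylor's formula in \eqref{integrand} then gives $|\cF(\bu)-G(b)|\le C\|\bu'\|^2$. The inequality of \L ojasiewicz \cite{L} gives $|G(b)-G(0)|\le C|\nabla G(b)|^{1+\theta}$ for some $\theta\in(0,1]$. Since $G(0)=F(\Sigma)$, the theorem follows.
\end{proof}

\begin{Thm}[Localized \L ojasiewicz--Simon inequality]\label{local}
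Let $M$ be an integral varifold with area ratios at most $\Lambda$ and generalized mean curvature in $L^2_{\rm loc}$. Suppose that $M$ is an $\eps_0$-graph on $(r,R)$, given by $\bu$, with $r$ small and $R$ large. Put $b=Pu$ and
\[
\mathfrak e=\|\varphi\|+r^{1-\kappa}+e^{-R^2/50}.
\]
Then $\|\bu-\bu_b\|\le C\mathfrak e$ and $|F(M)-F(\Sigma)|\le C\mathfrak e^{1+\theta}$.
\end{Thm}

\begin{proof}
The area ratio bound gives $|F(M)-\cF(\bu)|\le C(r^2+e^{-R^2/5})$. By Theorem \ref{entire}, it remains to show that $\|\mathcal D(\bu)\|_*\le C\mathfrak e$.

Let $w$ be smooth, compatible and compactly supported. Let $\chi$ be a cutoff at scale $\sigma$ that equals $1$ on $\{4r\le\sigma\le R/2\}$ and is supported in $\{2r\le\sigma\le3R/4\}$. By \eqref{integrand},
\[
\big|\mathcal D(\bu)((1-\chi)w)\big|\le C\int_{\{\sigma\le4r\}\cup\{\sigma\ge R/2\}}\Big(|\nabla w|+\frac{|w|}\sigma\Big)\rho\le C\big(r^{1-\kappa}+e^{-R^2/50}\big)\|w\|_{-\kappa}.
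\]
The direction $\chi w$ produces a vector field $Z$ on $M\cap D(r,R)$ with $|Z|\le C|E(\chi w)|$. It is continuous across the edges and $C^1$ on each sheet. So it extends to a compactly supported Lipschitz field on $\R^N$, and mollification shows that the first variation formula applies to it. Therefore
\[
|\mathcal D(\bu)(\chi w)|=\Big|\int\pair{\varphi,Z}\rho\,dM\Big|\le C\|\varphi\|\,\|w\|_{-\kappa}.\qedhere
\]
\end{proof}

\section{\bf Uniqueness for shrinking clusters}\label{s:uniq}

In this section $M_\tau$ is the rescaling of an admissible flow. We will use the hypothesis
\begin{equation}\label{hyp}
d(M_s,\Sigma)\le\delta\qquad\text{for all }s\in[\tau-T,\tau+1].
\end{equation}
The first step is to show that the graphical region grows exponentially in $T$.

\begin{Pro}[Extension]\label{ext}
Given $\eps,r>0$, there are $\delta,T_0>0$ such that \eqref{hyp} with $T\ge T_0$ implies that $M_\tau$ is $\eps$-close to $\Sigma$ at the natural scale on $B_R\setminus\bigcup_pB_r(p)$, where $R=e^{(T-T_0)/2}$.
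\end{Pro}

\begin{proof}
We may assume that $\eps$ is small and $\tau=0$. We prove the conclusion for all $M_s$ with $0\le s<\log2$, that is, for $-1\le t<-\frac12$. Suppose it fails for a sequence of flows with $\delta=1/j$, $T_0=j$ and $T=T_j$. Let $\lambda_j$ be the infimum of $|x|$ over the points $x\notin\bigcup_pB_r(p)$ at which closeness fails for some such $s$. Then $\lambda_j\le e^{(T_j-j)/2}$, and $\lambda_j\to\infty$ by Theorem \ref{reg}(a).

Rescale the original flows parabolically by $\lambda_j^{-1}$ to obtain flows $V^j$, and put $t_j=-\frac12\lambda_j^{-2}$. The hypothesis covers the times $[-e^j,t_j]$. So $V^j_t\to\sqrt{-t}\,\Sigma$ weakly, locally uniformly for $t<0$. By the monotonicity formula, the supports of $V^j_t$ lie in arbitrarily small neighborhoods of the track, locally uniformly up to time $t_j$.

We must exclude a sudden loss of mass just before $t_j$. Every sheet of the cone $\cC$ meets the sphere $\{|x|=\frac12\}$. Near that sphere, $V^j_t$ is $\eps$-close to the track for $t$ just below $t_j$, by the definition of $\lambda_j$. So each sheet contains an interior point that is a subsequential limit of points of the spacetime support at time $t_j$. Theorem \ref{reg}(b), applied along finite chains of small balls, spreads this property over the whole open sheet. It also gives $C^1$ convergence on compact subsets of the sheet, for all times up to but excluding $t_j$.

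Thin neighborhoods of the edges carry little mass, by the area ratio bound. Hence $V^j_t\to\sqrt{-t}\,\Sigma$ weakly in $\R^N\setminus\{0\}$, uniformly for $t\in[-1,t_j)$. Theorem \ref{reg}(a) now gives uniform $C^1$ convergence on $\{\frac14\le|x|\le4\}$ for $t\in[-\frac12,t_j)$. This contradicts the failure of closeness at some point with $\lambda_j\le|x|\le2\lambda_j$.
\end{proof}

To handle the vertices, we use the maximal function of the dissipation,
\[
\mathfrak m(\tau)^2=\sup_{0<h\le1}\frac{F(M_{\tau-h})-F(M_{\tau+h})}h .
\]
Call $\tau$ \emph{regular} if $M_\tau$ is an integral varifold with generalized mean curvature, (S) holds at that time when $\cV\neq\emptyset$, and $\|\varphi\|\le\mathfrak m(\tau)$. Almost every time is regular.

\begin{Lem}\label{Tpoint}
Let $\eps>0$. If $r_1$ is small enough, and $\delta$ is small enough depending on $r_1$, then the following holds. Suppose that $\tau$ is regular, $\mathfrak m(\tau)\le\delta$, and \eqref{hyp} holds with $T=1$. Then for each vertex $p$ there is $p'$ with $|p'-p|\le\eps r_1$ such that, for every $r\le r_1$, the slice $M_\tau$ is $\eps$-close at the natural scale on $\{r/4\le|y-p'|\le4r\}$ to some rotated copy of $\bT$ with vertex $p'$.
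\end{Lem}

\begin{proof}
Here $n=2$. We write $o(1)$ for quantities that tend to $0$ when first $\delta\to0$ and then $r_1\to0$.

\emph{Step 1: the flow is almost static at small scales.} Let $x\in B_1(p)$, and apply \eqref{move} to a test function at scale $r$ around $x$. For $|s-\tau|\le Cr^2$, the right side is at most
\[
Cr^2\mathfrak m^2+Cr^{-1}(r^4)^{1/2}(r^2\mathfrak m^2)^{1/2}\le Cr^2\delta .
\]
Passing from the rescaled flow to the ordinary one moves points by $O(r^2)$ during this time. So the ordinary flow, magnified by $r^{-1}$ around this point, stays weakly within $o(1)$ of the slice $r^{-1}(M_\tau-x)$, both before and after the given time, for all $r\le Cr_1$. By Theorem \ref{reg}(a), wherever such a magnified slice is weakly close to a plane or to $\bY$, it is close in $C^1$.

\emph{Step 2: tangent cones.} We have $\int_{B_{20r_1}(p)}|\h|^2dM_\tau\le C\delta^2+Cr_1^2$. Recall the monotonicity formula for $2$-varifolds with $\h\in L^2$ \cite[Appendix]{KS}: densities exist everywhere, and the area ratios satisfy
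\[
\Theta(x,s)\le(1+\gamma)\Theta(x,r)+C_\gamma\int_{B_r(x)}|\h|^2\qquad(s<r,\ \gamma>0).
\]
At radius $10r_1$, the area ratios around points of $B_{2\eps r_1}(p)$ are close to $\Theta_\bT$ if $\eps$ is small, as we may assume. So all densities there are less than $2$. The tangent cones of $M_\tau$ at these points are stationary integral cones. Their links are geodesic nets of multiplicity one and length less than $4\pi$, with only triple junctions. By the classification of such nets \cite{T}, each tangent cone is a plane, $\bY$ or $\bT$.

\emph{Step 3: a tetrahedral point exists.} Let $B=B_{\eps'r_1}(p)$, where $\eps'\le\eps$ is small. By Theorem \ref{reg}(a), $M_\tau$ is $C^1$-close to $\Sigma$ near $\partial B$. Suppose no point of $B$ has $\bT$ as a tangent cone. By Steps 1 and 2, $M_\tau\cap\overline B$ is then a $C^1$ cluster with triple edges and multiplicity one. Its edges form a compact $1$-manifold with four boundary points.

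By (S), three distinct phases meet along an edge, and this triple of phases is locally constant along the edge. The four regions on $\partial B$ are pairwise adjacent, so they belong to four distinct phases. The four boundary points therefore carry four different triples, and no arc can join two of them. This is a contradiction. So some $p'\in B$ has density $\Theta_\bT$.

\emph{Step 4: all scales.} By monotonicity, $\Theta(p',r)=\Theta_\bT+o(1)$ for all $r\le10r_1$, provided $\eps'$ is also sent to $0$ after $\delta$. Any limit of the slices $r^{-1}(M_\tau-p')$, $r\le r_1$, is thus stationary in $B_{10}$ and has constant area ratio $\Theta_\bT$ about the origin. It is a cone, and hence a rotated copy of $\bT$. By Step 1, the convergence is in $C^1$ on annuli. The lemma follows by compactness.
\end{proof}

The cones in Lemma \ref{Tpoint} could rotate as $r\to0$. The next proof shows that they do not, except below a negligible scale.

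\begin{Pro}\label{along}
There are $\delta,T_1>0$ such that, if $\tau$ is regular, $\mathfrak m(\tau)\le\delta$, and \eqref{hyp} holds with $T\ge T_1$, then
\[
|F(M_\tau)-F(\Sigma)|\le C\big(\|\varphi\|+e^{-T}\big)^{1+\theta}.
\]
\end{Pro}

\begin{proof}
We will choose constants $\eps_1\ll\eps\ll\eps_0$. Apply Lemma \ref{Tpoint} with tolerance $\eps_1$, and put $v_p=p'-p$. Take $r_1$ so small that $\Sigma$ is $\eps_1$-close to $p+\bT_p$ at all scales below $4r_1$. Apply Proposition \ref{ext} with tolerance $\eps_1$ and inner radius $r_1/8$. Then $M_\tau$ is $C\eps_1$-close to $\Sigma_v$ on $D(r_1/4,4R)$, where $R=\frac14e^{(T-T_0)/2}$. For large $T_1$ we have $e^{-R^2/50}\le e^{-T}$. Put $a=\|\varphi\|+e^{-T}$. If there are no vertices, Lemma \ref{graph} and Theorem \ref{local} finish the proof.

Otherwise, let $r_k=2^{1-k}r_1$ for $k\ge1$. At each vertex, choose rotations $O_k$ such that $M_\tau$ is $\eps_1$-close to $p'+O_k\bT_p$ at scale $r_k$. Consecutive annuli overlap, and $\bT$ has finitely many symmetries. So we can arrange that
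\begin{equation}\label{rot}
|O_1-I|\le C\eps_1,\qquad|O_{k+1}-O_k|\le C\eps_1 .
\end{equation}
Fix $\eps$ so small that, by Lemma \ref{graph}, $M_\tau$ is an $\eps_0$-graph on $(r_k,R)$ whenever $|O_j-I|\le2\eps$ for all $j\le k$ and all vertices. If $|O_k-I|\le\eps$ for every $k$, we apply Theorem \ref{local} and let $k\to\infty$.

If not, let $k$ be the first index with $|O_k-I|>\eps$ at some vertex. Then $M_\tau$ is an $\eps_0$-graph on $(r_k,R)$, given by some $\bu$. By Theorem \ref{local}, it suffices to show that $r_k^{1-\kappa}\le a$. Suppose instead that $a<r_k^{1-\kappa}$. The same theorem gives
\[
\|u-u_b\|_\kappa\le Cr_k^{1-\kappa},\qquad b=Pu .
\]
On the supports of the $\zeta_a$ we have $|u|\le C\eps_1$, so $|\bu_b|_1\le C\eps_1$.

Let $l\ge2$ be an integer. If $\eps_1$ is small depending on $l$, then $k>l$ by \eqref{rot}. On the annulus at scale $s=r_{k-l}=2^lr_k$, the root mean square of $|u|/s$ is at most
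\[
Cs^{\kappa-1}r_k^{1-\kappa}+C\eps_1=C2^{-l(1-\kappa)}+C\eps_1 .
\]
On this annulus, $M_\tau$ is $\eps_1$-close to $p'+O_{k-l}\bT_p$, and $\Sigma_v$ is $\eps_1$-close to $p'+\bT_p$. For rotations $O$ near $I$, the mean distance from $O\bT_p$ to $\bT_p$ on the unit annulus is at least $c|O-I|$. So the same bound holds for $|O_{k-l}-I|$. By \eqref{rot},
\[
|O_k-I|\le C2^{-l(1-\kappa)}+Cl\eps_1 ,
\]
with $C$ independent of $l$ and $\eps_1$. Choosing first $l$ large and then $\eps_1$ small makes the right side less than $\eps$. This contradicts the choice of $k$.
\end{proof}

\begin{Pro}\label{stay}
Given $\eps>0$, there are $\delta',T>0$ with the following property. If $d(M_s,\Sigma)\le\delta'$ for $s\in[\tau_0-T,\tau_0]$ and $F(M_{\tau_1+1})\ge F(\Sigma)-\delta'$, then $d(M_s,\Sigma)\le\eps$ for all $s\in[\tau_0,\tau_1]$.
\end{Pro}

\begin{proof}
Take $\delta$ and $T_1$ from Proposition \ref{along}. We may assume $\delta'\le\eps\le\delta/2$ and $T\ge\max(T_1,1)$. Put $\cE(\tau)=F(M_\tau)-F(\Sigma)$. Then $|\cE|\le\gamma$ on $[\tau_0-1,\tau_1+1]$, where $\gamma\to0$ as $\delta'\to0$. By \eqref{dmove}, the flow moves a distance at most $C\sqrt\gamma$ in unit time. We take $\delta'$ so small that this is at most $\eps/2$.

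Suppose that $d(M_s,\Sigma)\le\eps$ on $[\tau_0,\tau_*]$ for some $\tau_*\le\tau_1$. Then \eqref{hyp} holds at each $\tau\in[\tau_0,\tau_*]$, with $T+\tau-\tau_0$ in place of $T$. We divide this interval into three sets and estimate $\int\|\varphi\|\,d\tau$ on each.

The set where $\mathfrak m>\delta$ has measure at most $C\gamma/\delta^2$, by the weak-type maximal inequality for the measure $-d\cE$. By the Cauchy--Schwarz inequality, it contributes at most $C\gamma/\delta$. The set where $\|\varphi\|\le e^{-(T+\tau-\tau_0)}$ contributes at most $e^{-T}$.

At almost every remaining time, Proposition \ref{along} gives $|\cE|\le C\|\varphi\|^{1+\theta}$. Also $\|\varphi\|^2\le-\cE'$, and $\cE'=0$ almost everywhere on $\{\cE=0\}$. Hence $\|\varphi\|\le C|\cE|^{-1/(1+\theta)}(-\cE')$. Since $\cE$ is monotone, these times contribute at most $C\gamma^{\theta/(1+\theta)}$.

By \eqref{dmove}, on $[\tau_0,\tau_*]$ we obtain
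\[
d(M_s,\Sigma)\le\delta'+2\gamma+C\big(\gamma/\delta+e^{-T}+\gamma^{\theta/(1+\theta)}\big)\le\eps/2,
\]
if $\delta'$ is small and $T$ is large. The bound $d\le\eps$ therefore persists up to $\min(\tau_*+1,\tau_1)$. Induction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By assumption, there are $\tau_j\to\infty$ such that $M_{\tau_j+s}\to\Sigma$ for almost every $s$. Then $F(M_\tau)$ decreases to $F(\Sigma)$, and by \eqref{dmove} the convergence is locally uniform in $s$. Given $\eps>0$, Proposition \ref{stay} applies with $\tau_0=\tau_j$ for large $j$ and with any $\tau_1$. So $M_\tau\to\Sigma$ as $\tau\to\infty$, and the tangent flow is unique.

The measure $V_0=\lim_{t\uparrow0}V_t$ exists by Brakke's inequality. Given $\eps>0$, fix $\tau_0$ so that $d(M_s,\Sigma)\le\delta$ for all $s\ge\tau_0$, with $\delta$ from Proposition \ref{ext}. Apply that proposition with $T=\tau-\tau_0$. For $t$ near $0$, it shows that $V_t$ is $\eps$-close to $\sqrt{-t}\,\Sigma$ at scale $c|x|$ on
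\[
\{R_0\sqrt{-t}\le|x|<e^{-(\tau_0+T_0)/2}\}.
\]
The outer radius does not depend on $t$. Letting $t\uparrow0$ and then $\eps\to0$, and using the area ratio bound near the origin, we get $\lambda^{-1}V_0\to\cC$ as $\lambda\to0$.

For an ancient flow we have $\tau_j\to-\infty$, and $F(M_\tau)$ increases to $F(\Sigma)$ as $\tau\to-\infty$. Given $\eps>0$, fix $\tau_1$ with $F(M_{\tau_1+1})\ge F(\Sigma)-\delta'$. Apply Proposition \ref{stay} with $\tau_0=\tau_j$ and let $j\to\infty$. This gives $d(M_s,\Sigma)\le\eps$ for all $s\le\tau_1$, as required.
\end{proof}

\end{document}
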